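\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Jc}{{\mathcal J}}\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Rc}{{\mathcal R}}\newcommand{\Tc}{{\mathcal T}}
\newcommand{\ag}{{\mathfrak a}}\newcommand{\cg}{{\mathfrak c}}
\renewcommand{\gg}{{\mathfrak g}}\newcommand{\hg}{{\mathfrak h}}
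\newcommand{\kg}{{\mathfrak k}}\newcommand{\lf}{{\mathfrak l}}
\newcommand{\mg}{{\mathfrak m}}\newcommand{\pg}{{\mathfrak p}}
\newcommand{\sg}{{\mathfrak s}}\newcommand{\ug}{{\mathfrak u}}
\newcommand{\zg}{{\mathfrak z}}\newcommand{\Xb}{{\mathbf X}}
\newcommand{\Lt}{\widetilde L}\newcommand{\Ht}{\widetilde H}
\newcommand{\ee}{{\rm e}}\newcommand{\ie}{{\rm i}}\newcommand{\de}{{\rm d}}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\Sym}{Sym}

\title[$C^*$-algebras of Lie groups of type I]{The $C^*$-algebras of connected Lie groups\\ of type I are stably solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{type I Lie group; solvable $C^*$-algebra; unitary dual; semialgebraic set}
\subjclass[2020]{Primary 22D25; Secondary 22E46, 46L05, 46L55, 14P10}

\begin{document}

\begin{abstract}
We prove that a Lie group $G$ with finitely many connected components is of type~I if and only if $C^*(G)\otimes\Kc$ has a finite chain of ideals whose successive quotients are of the form $\Cc_0(\Gamma,\Kc)$, with $\Gamma$ locally compact Hausdorff. The algebra $C^*(G)$ itself is solvable if and only if, in addition, the Lie algebra of $G$ has no compact simple quotient. This applies to the full $C^*$-algebras of all connected semisimple Lie groups and all real linear algebraic groups. We also obtain such finite chains for the crossed products of all semialgebraic actions of real linear algebraic groups on locally compact spaces.
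\end{abstract}

\maketitle

\section{Introduction}

This paper compares two regularity properties of a Lie group $G$ with finitely many connected components:
\begin{enumerate}[1.]
\item $G$ is of \emph{type I}. Equivalently, the full group $C^*$-algebra $C^*(G)$ has a composition series, possibly transfinite, whose subquotients have continuous trace.
\item $C^*(G)$ is \emph{stably solvable}, that is, $C^*(G)\otimes\Kc$ is solvable. Following Dynin \cite{Dy78}, a $C^*$-algebra $\Ac$ is called \emph{solvable} if there are finitely many ideals $\{0\}=\Jc_0\subseteq\cdots\subseteq\Jc_n=\Ac$ such that $\Jc_j/\Jc_{j-1}\simeq\Cc_0(\Gamma_j,\Kc(\Hc_j))$, where $\Gamma_j$ is locally compact Hausdorff and $\Hc_j$ is a separable Hilbert space.
\end{enumerate}
For general $C^*$-algebras the second property is much stronger than the first. Our main result (Theorem~\ref{main}) is that for these groups they are equivalent. In particular, the unitary dual of such a group of type~I is a finite union of locally closed, Hausdorff, finite-dimensional subsets. Stabilization is needed only because of compact groups: $C^*(G)$ is solvable exactly when $G$ is of type~I and its Lie algebra has no compact simple quotient (Corollary~\ref{solv}). For instance, the full $C^*$-algebras of ${\rm SL}(n,\RR)$, of its parabolic subgroups, and of the universal covering group of ${\rm Sp}(2n,\RR)$ are solvable. The proof also covers crossed products by semialgebraic actions (Theorem~\ref{actions}).

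Solvability of $C^*(G)$ was proved for nilpotent groups by I.~Belti\c t\u a, D.~Belti\c t\u a and Ludwig \cite{BBL17}. It was extended to completely solvable groups by I.~and D.~Belti\c t\u a \cite{BB25}, whose paper is our starting point. Earlier, Pedersen \cite{Pe85} had studied composition series for solvable groups, and Currey \cite{Cu92} had obtained finite continuous-trace series for exponential groups. All of this work rests on the orbit method. For semisimple groups, the reduced $C^*$-algebra is well understood (see \cite{CCH16}), while descriptions of the full algebra, such as those in \cite{Fe61} and \cite{KM72}, start from a list of the irreducible unitary representations. To our knowledge, even a finite continuous-trace series was not available for general semisimple or real algebraic groups. Our proof uses no classification of unitary representations and no polarizations.

Several ingredients come from earlier work. The reduction to Heisenberg groups along abelian unipotent subgroups is the Mackey analysis of Dixmier \cite{Di69} and Duflo \cite{Du82}. Algebraic hulls and twisted abelian groups were used by Puk\'anszky \cite{Pu74}, Green \cite{Gr78} and Poguntke \cite{Po83} to study one primitive ideal at a time. Chabert, Echterhoff and Nest \cite{CEN03} combined Mackey analysis with semialgebraic stratifications. Here the whole reduction is carried out for all representations at once, in finitely many semialgebraic families.

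Section~\ref{prel} collects permanence properties of finite composition series and facts from semialgebraic geometry. Section~\ref{blocks} treats semisimple groups and families of twisted abelian groups. Section~\ref{red} contains the reduction to these two cases (Proposition~\ref{reduction} and Theorem~\ref{structure}), which needs no type~I hypothesis. The main results are proved in Section~\ref{results}.

\subsection*{General notation}
All $C^*$-algebras other than multiplier algebras $M(\Ac)$ are separable, ideals are closed and two-sided, and crossed products are full. We write $\Kc=\Kc(\ell^2)$. If $\widehat\Ac\to T$ is a continuous map and $U\subseteq T$ is locally closed, then $\Ac_U$ is the subquotient whose spectrum is the preimage of $U$. The dimension of a space is its covering dimension. Lie algebras are denoted by Gothic letters, $\rad$ is the solvable radical, and $\Sym$ is the symmetric algebra. For standard facts on $C^*$-algebras and Morita equivalence we use \cite{Di64} and \cite{RW98}.

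\section{Preliminaries}\label{prel}

\subsection{Finite composition series}

\begin{definition}
A $C^*$-algebra is \emph{$(n,d)$-tame} if it has a composition series of length at most $n$ whose subquotients have continuous trace and spectra of dimension at most $d$. It is \emph{tame} if this holds for some $n,d<\infty$.
\end{definition}

The class of $(n,d)$-tame algebras is closed under subquotients, Morita equivalence and countable $c_0$-sums. Extensions and tensor products of tame algebras are tame.

We will use Ostrand's theorem \cite[Th.~3.2.4]{En78}: every open cover of a separable metrizable space of dimension at most $m$ has an open refinement which is the union of $m+1$ families, each consisting of pairwise disjoint sets.

\begin{lemma}\label{local}
Let $\widehat\Ac\to T$ be continuous, where $T$ is separable metrizable and $\dim T\le m$. If $T$ is covered by open sets $U$ for which $\Ac_U$ is $(n,d)$-tame, then $\Ac$ is $((m+1)n,d)$-tame.
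\end{lemma}

\begin{proof}
Let $T_0,\dots,T_m$ be the unions of the families given by Ostrand's theorem. Each $\Ac_{T_i}$ is a $c_0$-sum of $(n,d)$-tame algebras. The ideals $\Ac_{T_0\cup\dots\cup T_i}$ form a composition series whose subquotients are quotients of the $\Ac_{T_i}$.
\end{proof}

\begin{proposition}\label{tamesolv}
Let $\Ac$ be tame. If the finite-dimensional irreducible representations of $\Ac$ have bounded dimension, then $\Ac$ is solvable. In particular, $\Ac\otimes\Kc$ is always solvable.
\end{proposition}

\begin{proof}
Refining the series by the closed sets $\{\pi\mid\dim\pi\le j\}$, we may assume that $\Ac$ has continuous trace, that $\widehat\Ac$ is finite-dimensional, and that all irreducible representations have the same dimension. Then $\Ac$ is locally of the form $\Cc_0(U,\Kc(\Hc))$, by \cite{Fe61} if $\dim\Hc<\infty$ and by \cite[10.8.7--10.8.8]{Di64} otherwise. Now argue as in Lemma~\ref{local}, with $T=\widehat\Ac$.
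\end{proof}

We call $\Bc$ a \emph{finite extension} of a $C^*$-subalgebra $\Bc_1$ if there are a finite group $F$ and unitaries $u_f\in M(\Bc)$, $f\in F$, which normalize $\Bc_1$ and satisfy
$$u_1=1,\qquad u_fu_gu_{fg}^*\in M(\Bc_1),\qquad \Bc=\sum_{f\in F}\Bc_1u_f.$$

\begin{lemma}\label{finite}
A finite extension of a tame algebra is tame.
\end{lemma}

\begin{proof}
The algebra $\Bc$ is a quotient of a twisted crossed product of $\Bc_1$ by $F$. By the stabilization theorem of \cite{PR89}, we may assume that $\Bc_1$ is stable and $\Bc=\Bc_1\rtimes F$.

Take the open subsets of $\widehat\Bc_1$ that define a tame series, together with all their $F$-translates. Let $O_j$ be the set of points lying in at least $j$ of these sets. It is open and invariant, and $O_j\setminus O_{j+1}$ is a topological sum of locally closed subsets of the original layers. We may thus assume that $\Bc_1$ has continuous trace and finite-dimensional spectrum $\Gamma$. Filtering by the order of the stabilizers, we may also assume that the stabilizer $F_\gamma$ is locally constant in $\gamma\in\Gamma$.

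Let $U$ be a small open neighbourhood of $\gamma$. Then $(\Bc_1)_U\simeq\Cc_0(U,\Kc)$, each element of $F_\gamma$ acts on it by an inner automorphism, and $fU\cap U=\emptyset$ for $f\notin F_\gamma$. So the part of $\Bc$ over $FU$ is Morita equivalent to the crossed product of $\Cc_0(U)$ by the trivial action of $F_\gamma$, twisted by a continuous map $c\colon U\to Z^2(F_\gamma,\TT)$. The coboundary map $C^1(F_\gamma,\TT)\to Z^2(F_\gamma,\TT)$ is a homomorphism of compact Lie groups with finite cokernel, so it has a local section at the identity. After shrinking $U$ we may therefore take $c$ constant, and the crossed product is then Morita equivalent to a finite sum of copies of $\Cc_0(U)$. Apply Lemma~\ref{local} with $T=\Gamma/F$.
\end{proof}

\subsection{Semialgebraic sets, and algebras finite over their centres}
Sets defined by first-order formulas from semialgebraic data are semialgebraic. We also need the following facts \cite[Ch.~3, 6, 8, 9]{vdD98}.
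\begin{enumerate}[(S1)]
\item A semialgebraic family of nonempty sets has a semialgebraic section. A semialgebraic equivalence relation has a semialgebraic set of representatives.
\item Given finitely many semialgebraic maps on a semialgebraic set $Y$, there is a finite partition of $Y$ into semialgebraic \emph{cells}, each homeomorphic to a Euclidean space, on which these maps are continuous. It can be chosen so that the closure in $Y$ of each cell is obtained by adding cells of lower dimension.
\item Given a continuous semialgebraic map $H\to Y$, the cells can be chosen so that it is a trivial bundle over each of them (Hardt's theorem).
\end{enumerate}
In (S2), the union of the cells of dimension at least $j$ is open, and the cells of dimension $j$ form a topological sum. In particular, a semialgebraic map is continuous off a closed semialgebraic subset of lower dimension.

The next lemma is a $C^*$-algebraic relative of the filtrations in \cite{KNS98}. Its point is that the bound does not involve the dimensions of the representations.

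\begin{lemma}\label{finitetype}
Let $\Bc$ be a unital $C^*$-algebra with a dense unital subalgebra $\Rc$. Assume that $\Rc$ is a finitely generated module over $\CC[f_1,\dots,f_d]$, where $f_1,\dots,f_d\in\Rc$ are central and self-adjoint. Then $\Bc$ is $(d+1,d)$-tame.
\end{lemma}

\begin{proof}
The $f_j$ define a continuous map $\widehat\Bc\to\RR^d$. The algebra $\Rc$ is finitely presented, and its quotients $\Rc_t=\Rc/\sum_j(f_j-t_j)\Rc$, $t\in\RR^d$, have bounded dimension. So it is a semialgebraic condition on $(t,\rho_1,\dots,\rho_l)$ that the matrix representations $\rho_i$ list the simple $\Rc_t$-modules without repetition. By (S1) and (S2), we can partition $\RR^d$ into cells $Y$ on each of which there is such a list $\rho_i(t)\colon\Rc\to M_{n_i}(\CC)$, continuous in $t$.

By density, restriction to $\Rc$ gives an injective map $\widehat{\Bc_Y}\to Y\times\{1,\dots,l\}$. We claim that it is continuous. Given $t_0\in Y$, choose elements $b_k\in\Rc$ whose images under $\bigoplus_i\rho_i(t_0)$ form a basis of $\bigoplus_iM_{n_i}(\CC)$. They still give a basis for $t$ near $t_0$. Hence, for each $i$, there are $g_k\in\Cc_c(Y)$ such that $b=\sum_kg_kb_k\in\Bc_Y$ is the unit of the $i$-th summand for all $t$ near $t_0$. The set $\{\pi\mid\pi(b)\ne0\}$ is open, and the claim follows.

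Thus $\Bc_Y$ is a finite sum of homogeneous algebras. These have continuous trace, and their spectra inject continuously into $\RR^d$, so they have dimension at most $d$. It remains to group the cells by dimension.
\end{proof}

\section{Semisimple groups and families of twisted abelian groups}\label{blocks}

\subsection{The case of semisimple Lie groups}
Let $S$ be a connected, simply connected semisimple Lie group. Its centre may be infinite. Fix a Cartan decomposition $\sg=\kg\oplus\pg$. The analytic subgroup with Lie algebra $\kg$ is $K=K_0\times\RR^z$ with $K_0$ compact, and the centre of $S$ meets $\RR^z$ in a lattice $\Pi$. Let $r$ be the rank of $\sg_\CC$, and let $Z_1,\dots,Z_r$ be self-adjoint generators of the centre of $U(\sg_\CC)$. In an irreducible unitary representation $\pi$ they act by scalars, which form a vector $\chi_\pi\in\RR^r$. The map $\pi\mapsto\chi_\pi$ is continuous on $\widehat S$ \cite{BD60}. By \cite{HC53}, $\pi|_K$ is a direct sum of finite-dimensional isotypic components, and these consist of analytic vectors.

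Let $(X_j)$ be an orthonormal basis for the Cartan inner product, adapted to $\kg\oplus\pg$. Put $\Delta=-\sum_jX_j^2$, and let $\Delta_K$ be the part of this sum coming from $\kg$. Then
\begin{equation}\label{casimir}
\Delta=2\Delta_K-{\rm Cas},
\end{equation}
where ${\rm Cas}$ is the Casimir element. So $\pi(\Delta)$ is scalar on each $K$-isotypic component. As $\Pi$ acts by scalars, there is a least eigenvalue $\lambda(\pi)\ge0$.

For groups with finite centre, the next lemma can be deduced from Vogan's theory of lowest $K$-types. We give a direct proof by a rescaling argument of the kind used in \cite{NV21}.

\begin{lemma}\label{proper}
If $\chi_\pi$ is bounded on a subset of $\widehat S$, then so is $\lambda(\pi)$.
\end{lemma}

\begin{proof}
Suppose that $\chi_{\pi_n}$ is bounded and $R_n=\lambda(\pi_n)^{1/2}\to\infty$. Choose $K$-finite unit vectors $v_n$ with $\pi_n(\Delta)v_n=R_n^2v_n$. For $u\in U(\sg_\CC)$ of degree at most $2m$, Nelson's inequality \cite[\S6]{Ne59} says that $\|\pi(u)v\|\le C_u\|\pi(1+\Delta)^mv\|$, with $C_u$ independent of $\pi$. Applied to $u^*u$, it gives
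\begin{equation}\label{nelson}
\|\pi_n(u)v_n\|=O(R_n^{\deg u}).
\end{equation}

Let $\beta\colon\Sym(\sg_\CC)\to U(\sg_\CC)$ be the symmetrization map. For a homogeneous polynomial $f$ on $\sg^*$ put $\Op_n(f)=(\ie R_n)^{-\deg f}\pi_n(\beta(f))$, and extend by linearity. The formal adjoint of $\Op_n(f)$ is $\Op_n(\bar f)$, and \eqref{nelson} gives
$$\Op_n(f_1)\cdots\Op_n(f_k)v_n-\Op_n(f_1\cdots f_k)v_n\to0.$$
Along a subsequence, $\ell(f)=\lim_n(\Op_n(f)v_n\mid v_n)$ exists for all $f$, and $\ell(|f|^2)\ge0$. For $q=\sum_jX_j^2$ we have $\Op_n(q)=R_n^{-2}\pi_n(\Delta)$, so $\ell$ vanishes on the multiples of $q-1$. The coordinate functions therefore act by bounded commuting self-adjoint operators in the GNS representation of $\ell$. Hence $\ell$ is given by a probability measure $\mu$ on the sphere $\{q=1\}$.

If $f$ is $S$-invariant and homogeneous of positive degree, then $\Op_n(f)$ is a scalar tending to $0$, so $\ell(|f|^2)=0$. Thus $\mu$ is supported on nilpotent elements.

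On the other hand, $\Op_n(q)\ge1$ on smooth vectors. Testing this on the vectors $\pi_n(g)\Op_n(f)v_n$, we obtain
$$\int(q(g\eta)-1)|f(\eta)|^2\,\de\mu(\eta)\ge0$$
for every $g\in S$ and every polynomial $f$. So $q(g\eta)\ge1$ for all $g\in S$ and all $\eta$ in the support of $\mu$. This is impossible, since by the Jacobson--Morozov theorem the closure of a nilpotent orbit contains $0$.
\end{proof}

\begin{theorem}\label{semisimple}
The algebra $C^*(S)$ is $((d+1)^2,d)$-tame, where $d=r+z$.
\end{theorem}

\begin{proof}
Consider the continuous map $\widehat S\to\RR^r\times\widehat\Pi$, $\pi\mapsto(\chi_\pi,\pi|_\Pi)$. Let $\Ac$ be the quotient of $C^*(S)$ over a compact set so small that the character $\pi|_\Pi$ can be written as $\ee^{\ie\nu_\pi}$, where $\nu_\pi\in(\RR^z)^*$ is bounded and continuous on $\widehat\Ac$. By Lemma~\ref{local}, it suffices to show that $\Ac$ is $(d+1,d)$-tame.

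\emph{Step 1: a full corner.}
The coordinates of $\nu$ are central multipliers of $\Ac$, by the Dauns--Hofmann theorem. Multiplying the canonical representation of $K$ by $\ee^{-\ie\nu}$ gives a strictly continuous representation of the compact group $K/\Pi$ in $M(\Ac)$. For a finite set $\Lambda\subseteq\widehat{K/\Pi}$, let $e_\Lambda\in M(\Ac)$ be the corresponding projection. By Lemma~\ref{proper} and \eqref{casimir}, every $\pi\in\widehat\Ac$ has a $K$-type on which $\Delta_K$ is less than a fixed constant. So we can fix $\Lambda$ such that $e=e_\Lambda$ is nonzero in every $\pi\in\widehat\Ac$. Then $\Ac$ is Morita equivalent to $e\Ac e$.

For any finite $\Lambda'$, the operators $\pi(\Delta)\pi(e_{\Lambda'})$ are bounded uniformly in $\pi\in\widehat\Ac$, by \eqref{casimir}. Hence so are the operators $\pi(X)\pi(e_{\Lambda'})$ for $X\in\sg$. Their ranges lie in the range of $\pi(e_{\Lambda''})$ for a finite set $\Lambda''$ depending only on $\Lambda'$. By iteration, $\pi(u)\pi(e_{\Lambda'})$ is uniformly bounded for each $u\in U(\sg_\CC)$. Taylor's formula now shows that $g\mapsto ge_{\Lambda'}$ is norm continuous, and norm differentiable along one-parameter subgroups. Continuity gives $e_{\Lambda'}\in\Ac$, by use of an approximate unit in $\Cc_c(S)$. Differentiability gives $Xe_{\Lambda'}\in\Ac$, and by iteration $ue\in\Ac$ for all $u\in U(\sg_\CC)$.

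\emph{Step 2: a dense subalgebra.}
Put $\Rc=\CC[\nu]\,eU(\sg_\CC)e\subseteq e\Ac e$. Since $K/\Pi$ is connected, on the range of any $e_{\Lambda'}$ the projection $e$ agrees with an element of $\CC[\nu]U(\kg_\CC)$. Hence $\Rc$ is a unital $*$-subalgebra.

Let $\pi,\pi'\in\widehat\Ac$, and let $T\colon\pi(e)\Hc_\pi\to\pi'(e)\Hc_{\pi'}$ intertwine $\Rc$. For $v,v'$ in these two spaces, the analytic functions $(\pi'(g)Tv\mid v')$ and $(\pi(g)v\mid T^*v')$ have the same derivatives at $g=1$. They are therefore equal, so $T$ intertwines $e\Ac e$. Thus the closure of $\Rc$ is a rich subalgebra of the liminal algebra $e\Ac e$, and $\Rc$ is dense by \cite[11.1.4]{Di64}.

\emph{Step 3: finite generation.}
We follow Harish-Chandra's argument \cite{HC53}. Let $W$ be a graded $K$-invariant complement in $\Sym(\sg_\CC)$ of the ideal generated by $\kg$ and the homogeneous $S$-invariants of positive degree. Each $K$-isotypic component of $\Sym(\pg_\CC)$ is a finite module over $\Sym(\pg_\CC)^K$. By Chevalley's restriction theorem, the latter is finite over the image of $\Sym(\sg_\CC)^S$. So $W$ has finite $K$-multiplicities. Induction on the degree gives
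$$U(\sg_\CC)=\beta(W)\,\CC[Z_1,\dots,Z_r]\,U(\kg_\CC).$$
Only finitely many $K$-types of $W$ contribute to $e\beta(W)e$, so this space is finite-dimensional. Also, $\CC[\nu]U(\kg_\CC)e$ is a finite $\CC[\nu]$-module. Therefore $\Rc$ is a finite module over the algebra generated by the $d$ coordinates of $(\chi,\nu)$, and Lemma~\ref{finitetype} applies.
\end{proof}

\subsection{Families of twisted abelian groups}
Let $Y$ be a locally closed semialgebraic set, and let $(\Omega_y)_{y\in Y}$ be a continuous semialgebraic family of alternating forms on $\RR^a\times\RR^b$. We denote by $\Tc=\Tc(Y,\Omega)$ the crossed product of $\Cc_0(Y)$ by the trivial action of $\RR^a\times\ZZ^b$, twisted by the cocycle $\ee^{\ie\Omega_y(v,w)/2}$. Its fibres $\Tc_y$ are twisted group algebras, for which the following facts are known.
\begin{enumerate}[(T1)]
\item $\Tc_y$ is of type~I if and only if the homomorphism $v\mapsto\ee^{\ie\Omega_y(v,\cdot)}$ from $\RR^a\times\ZZ^b$ to its dual group has closed range \cite[\S3]{BK73}.
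\item The dual action is transitive on the primitive ideals of $\Tc_y$ \cite[Prop.~34]{Gr78}. So $\Tc_y$ is of type~I as soon as one of its primitive quotients is.
\end{enumerate}

\begin{proposition}\label{abelian}
If every $\Tc_y$ is of type~I, then $\Tc$ is $(\dim Y+1,\dim Y+a+b)$-tame.
\end{proposition}

\begin{proof}
By (S2), it suffices to find a finite semialgebraic partition of $Y$ over whose pieces $\Tc$ has continuous trace and spectrum of dimension at most $\dim Y+a+b$. We may thus pass to cells repeatedly, and assume that all choices below are continuous and semialgebraic. Pulling $\Omega$ back by a continuous family of automorphisms of $\RR^a\times\ZZ^b$ does not change $\Tc$. In particular, we may change the basis of $\RR^a$ and add vectors of $\RR^a$ to the generators $e_j$ of $\ZZ^b$.

Write $\RR^a=V\oplus R$, where $R$ is the radical of $\Omega_y|_{\RR^a}$ and $V$ carries the standard symplectic form. Make the $e_j$ orthogonal to $V$ by adding vectors of $V$. Then $V$ splits off and contributes an elementary tensor factor, so we may assume $\RR^a=R$.

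Let $\tau_y\colon\RR^b\to R^*$ be the map given by $\Omega_y$. The projection $R^*\times\TT^b\to R^*$ is closed, so (T1) shows that the countable group $\tau_y(\ZZ^b)$ is closed, hence discrete. Therefore $\Ker\tau_y$ is a rational subspace. A countable semialgebraic set is finite, so we may assume that $\Ker\tau_y$ is constant. After a change of basis in $\ZZ^b$, it is spanned by $e_{k+1},\dots,e_b$.

Choose a basis $f_1,\dots,f_a$ of $R$ such that $\Omega_y(f_i,e_j)=\delta_{ij}$ for $i\le k$, and $\Omega_y(f_i,\cdot)=0$ for $i>k$. Adding combinations of $f_1,\dots,f_k$ to the $e_j$, we arrange that $\Omega_y(e_i,e_j)=0$ whenever $i\le k$. Let $\Theta_y$ be the restriction of $\Omega_y$ to the lattice spanned by $e_{k+1},\dots,e_b$. By (T1) its entries lie in $2\pi\mathbb Q$, so by continuity it is constant on each cell $Y$. Over such a cell,
$$\Tc\simeq\Cc_0(Y\times\RR^{a-k})\otimes(\Cc_0(\RR)\rtimes\ZZ)^{\otimes k}\otimes C^*(\ZZ^{b-k},\ee^{\ie\Theta/2}).$$
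Here $\Cc_0(\RR)\rtimes\ZZ\simeq\Cc(\TT,\Kc)$. The last factor is a rational noncommutative torus, so it is homogeneous with spectrum $\TT^{b-k}$.
\end{proof}

\section{Crossed products defined by semialgebraic families of characters}\label{red}

\begin{hypothesis}\label{hyp}
In this section we fix the following objects.
\begin{enumerate}[(i)]
\item A semialgebraic subgroup $L\subseteq{\rm GL}(n,\RR)$. Such a subgroup is closed. We fix an inner product on its Lie algebra $\lf$.
\item A surjective covering homomorphism $p\colon\Lt\to L$ whose kernel $D$ is central and finitely generated.
\item A continuous homomorphism $\varphi$ from $\Lt$ to a finite-dimensional real vector space $E$. Through it, $\Lt$ acts on $E$ by translations.
\end{enumerate}
\end{hypothesis}

\subsection{Enlarging the family of characters}

\begin{definition}
A \emph{datum} $\Xb=(X,\zg,\xi)$ consists of a locally closed semialgebraic set $X$ with a continuous semialgebraic action of $L$, and a continuous, semialgebraic, $L$-equivariant family of subspaces $\zg_x\subseteq\lf$ and functionals $\xi_x\in\zg_x^*$. We require that $\zg_x$ has constant dimension, consists of nilpotent matrices, and lies in $\hg_x\cap\Ker\de\varphi$, where $\hg_x$ is the Lie algebra of the stabilizer $L_x$.
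\end{definition}

By equivariance, $\zg_x$ is an ideal of $\hg_x$ and
\begin{equation}\label{inv}
[\hg_x,\zg_x]\subseteq\Ker\xi_x.
\end{equation}

Let $\ag=(\ag_x)$ be any continuous family of subspaces $\ag_x\subseteq\hg_x\cap\Ker\de\varphi$ consisting of nilpotent matrices. A continuous section $\sigma$ of $\ag$ defines a unitary multiplier of $\Cc_0(X\times E)\rtimes\Lt$ by
$$(u_\sigma f)(g,x,\varepsilon)=f(\exp(-\sigma(x))g,x,\varepsilon),\qquad f\in\Cc_c(\Lt\times X\times E).$$
No modular factor occurs, since ${\rm ad}\,\sigma(x)$ is nilpotent. This multiplier commutes with $\Cc_0(X\times E)$. For $v\in\lf$, let $\sigma_v(x)$ be the orthogonal projection of $v$ onto $\ag_x$. We use the same notation when $v$ is a continuous function of $x$. In that case, uniform continuity gives
\begin{equation}\label{approx}
u_{\sigma_v}f=\lim\sum_i\psi_i\,u_{\sigma_{v(x_i)}}f
\end{equation}
in the inductive limit topology, where $(\psi_i)$ runs through finer and finer partitions of unity on $X$, and $x_i$ lies in the support of $\psi_i$.

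We define $\Ac(\Xb)$ as the quotient of $\Cc_0(X\times E)\rtimes\Lt$ by the relations
\begin{equation}\label{rel}
u_\sigma=\ee^{\ie\langle\xi,\sigma\rangle}\quad\text{for all continuous sections $\sigma$ of $\zg$}.
\end{equation}
By \eqref{approx}, it suffices to impose them for the sections $\sigma_v$ of $\zg$ with $v\in\lf$ constant. Hence every invariant open semialgebraic set $U\subseteq X$ gives an exact sequence
\begin{equation}\label{exact}
0\to\Ac(\Xb|_U)\to\Ac(\Xb)\to\Ac(\Xb|_{X\setminus U})\to0.
\end{equation}

\begin{lemma}\label{fourier}
Assume that the family $\ag$ above is semialgebraic, equivariant and of constant dimension, that $\zg_x\subseteq\ag_x$, and that $[\ag_x,\ag_x]\subseteq\Ker\xi_x$. Put
$$X'=\{(x,\eta)\mid x\in X,\ \eta\in\ag_x^*,\ \eta|_{\zg_x}=\xi_x\},\qquad\zg'_{(x,\eta)}=\ag_x,\qquad\xi'_{(x,\eta)}=\eta.$$
Then $\Xb'=(X',\zg',\xi')$ is a datum, and there is an isomorphism $\Ac(\Xb')\simeq\Ac(\Xb)$ which respects the canonical representations of $\Lt$.
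\end{lemma}

\begin{proof}
The inner product identifies $X'$ with a closed semialgebraic subset of $X\times\lf$. As $\eta$ vanishes on $[\ag_x,\ag_x]$, the group $\exp\ag_x$ fixes $(x,\eta)$. So $\Xb'$ is a datum.

For sections $\sigma,\sigma'$ of $\ag$ we have $\exp\sigma\exp\sigma'=\exp(\sigma+\sigma')\exp\kappa$, where $\kappa$ is a continuous section of $\Ker\xi$. Hence $v\mapsto u_{\sigma_v}$ is a strictly continuous representation of the vector group $\lf$ in $M(\Ac(\Xb))$. Together with $\Cc_0(X\times E)$, it defines by Fourier transformation a nondegenerate homomorphism
$$\iota\colon\Cc_0(X\times\lf\times E)\to M(\Ac(\Xb)).$$
By \eqref{approx}, $\iota$ sends the function $(x,w,\varepsilon)\mapsto\ee^{\ie(w\mid v(x))}$ to $u_{\sigma_v}$, for every continuous $v\colon X\to\lf$. Taking $v(x)\perp\ag_x$, and then $v(x)\in\zg_x$, we see that $\iota$ factors through $\Cc_0(X'\times E)$. On that algebra it is determined by its values on $\Cc_0(X\times E)$ and by
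\begin{equation}\label{iota}
\iota(\ee^{\ie\langle\eta,\sigma\rangle})=u_\sigma\quad\text{for all sections $\sigma$ of $\ag$}.
\end{equation}
This description is $\Lt$-invariant, so $\iota$ is covariant. It integrates to a homomorphism $\Phi$ on $\Cc_0(X'\times E)\rtimes\Lt$. The range of $\Phi$ is the closed span of
$$\iota(\Cc_0(X'\times E))\,\Cc_0(X\times E)\,C^*(\Lt),$$
which is $\Ac(\Xb)$ by nondegeneracy.

Pull-back along $X'\to X$ gives a nondegenerate homomorphism $\Psi$ from $\Cc_0(X\times E)\rtimes\Lt$ to $M(\Cc_0(X'\times E)\rtimes\Lt)$. It sends $u_\sigma$ to the multiplier of the pulled-back section, and $\Phi\Psi$ is the quotient map onto $\Ac(\Xb)$. By \eqref{iota}, $\Phi$ therefore respects the relations \eqref{rel} of $\Xb'$. That is, $\Ker q'\subseteq\Ker\Phi$, where $q'$ is the quotient map onto $\Ac(\Xb')$.

Conversely, $q'\Psi$ respects the relations of $\Xb$, so it induces $\bar\Psi\colon\Ac(\Xb)\to M(\Ac(\Xb'))$. The maps $\bar\Psi\Phi$ and $q'$ agree on $\Lt$, on $\Cc_0(X\times E)$, and on the functions $\ee^{\ie\langle\eta,\sigma\rangle}$. So they are equal, and $\Ker\Phi\subseteq\Ker q'$.
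\end{proof}

\subsection{Reduced data}
For a datum $\Xb$ put
$$\ug_x=\zg_x+[\hg_x,\rad\hg_x]\subseteq\Ker\de\varphi.$$
Both summands are ideals of $\hg_x$ which act by zero on the composition factors of the $\hg_x$-module $\RR^n$. So $\ug_x$ consists of nilpotent matrices.

\begin{definition}
The datum $\Xb$ is \emph{reduced} if the following conditions hold.
\begin{enumerate}[(R1)]
\item $[\ug_x,\ug_x]\subseteq\zg_x$, and the form $\xi_x([\cdot,\cdot])$ on $\ug_x/\zg_x$ is nondegenerate. We allow $\ug_x=\zg_x$.
\item There is a cell $Y$, closed in $X$, which meets each orbit exactly once. The map $L\times Y\to X$ is open, and $H=\{(y,g)\mid y\in Y,\ g\in L_y\}$ is a trivial bundle of spaces over $Y$.
\item There are a semisimple Lie algebra $\sg$ and injective linear maps
$$j_y\colon\sg\to\hg_y,\qquad v_y\colon\RR^{2m}\to\ug_y,\qquad c_y\colon\RR^a\to\hg_y,$$
continuous and semialgebraic in $y\in Y$, such that $j_y$ is a homomorphism and $\xi_y([v_y\cdot,v_y\cdot])$ is the standard symplectic form. Their images $\sg_y$, $V_y$, $\cg_y$ satisfy
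\begin{gather*}
\ug_y=\zg_y\oplus V_y,\qquad\hg_y=\ug_y\oplus\sg_y\oplus\cg_y,\\
[\sg_y,\cg_y]=0,\qquad[\cg_y,\cg_y]\subseteq\zg_y,\qquad[\sg_y+\cg_y,V_y]\subseteq V_y+\Ker\xi_y.
\end{gather*}
\end{enumerate}
\end{definition}

\begin{proposition}\label{reduction}
For every datum $\Xb$, the algebra $\Ac(\Xb)$ has a finite composition series with subquotients $\Ac(\Xb_i)$, where each $\Xb_i$ is reduced. The $\Xb_i$ arise from $\Xb$ by finitely many restrictions to invariant subsets and applications of Lemma~\ref{fourier}.
\end{proposition}

\begin{proof}
We use induction on $(\dim\lf-\dim\zg_x,\dim X)$, ordered lexicographically. By \eqref{exact}, we may discard closed invariant semialgebraic subsets of lower dimension.

Let $\ug_x=\ug_x^1\supseteq\ug_x^2\supseteq\cdots$ be the lower central series, and let $l\ge0$ be least with $\ug_x^{l+1}\subseteq\zg_x$. Define
$$\ag_x=\begin{cases}\ug_x^l+\zg_x&\text{if }l\ge2,\\ \{Z\in\ug_x\mid[Z,\ug_x]\subseteq\Ker\xi_x\}&\text{if }l\le1.\end{cases}$$
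Then $[\ag_x,\ag_x]\subseteq\Ker\xi_x$. For $l\ge2$ this follows from \eqref{inv} and $\ug_x^{2l}\subseteq\ug_x^{l+2}\subseteq[\ug_x,\zg_x]$. Moreover $\ag_x\supseteq\zg_x$, with equality exactly when (R1) holds at $x$.

The map $x\mapsto\hg_x$ is semialgebraic, as $\hg_x$ is the tangent space of $L_x$ at $1$. So $x\mapsto\ag_x$ is semialgebraic, and it is equivariant. The set of points near which it is continuous is open and invariant, and its complement has lower dimension. We may therefore assume that $\ag$ is continuous and of constant dimension. If $\ag\ne\zg$, Lemma~\ref{fourier} and the induction hypothesis finish the proof. So assume (R1).

By (S1), there are a semialgebraic set $Y_0$ of orbit representatives and semialgebraic maps $r\colon X\to Y_0$ and $s\colon X\to L$ with $x=s(x)r(x)$. As before, we may assume that the invariant map $r$ is continuous, so that $Y_0$ is closed. We may also assume that $X=LO$, where $O$ is an open set on which $s$ is continuous. For $x\in O$, the map $L\times Y_0\to X$ has a continuous local section through $(s(x),r(x))$, so it is open at that point. By equivariance it is open everywhere.

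We next show that subspaces as in (R3) exist at each point $y$. Choose a Levi subalgebra $\sg_y$ of $\hg_y$ and an $\sg_y$-invariant complement $V_y$ of $\zg_y$ in $\ug_y$. Extend $\xi_y$ to $\tilde\xi\in\ug_y^*$ by zero on $V_y$, and consider the subalgebra
$$\mg=\{Z\in\hg_y\mid\tilde\xi([Z,\ug_y])=0\}\supseteq\sg_y+\zg_y.$$
By (R1), $\hg_y=\mg\oplus V_y$ and $\mg\cap\ug_y=\zg_y$. Hence $[\mg,\mg\cap\rad\hg_y]\subseteq\zg_y$. Any $\sg_y$-invariant complement $\cg_y$ of $\zg_y$ in $\mg\cap\rad\hg_y$ then has the required properties.

There are only finitely many real semisimple Lie algebras of each dimension, up to isomorphism. So (S1)--(S3) give a partition of $Y_0$ into cells $Y$ over which $H$ is trivial and $j_y,v_y,c_y$ are continuous and semialgebraic. The restrictions of $\Xb$ to the sets $r^{-1}(Y)$ are reduced, and \eqref{exact} gives the composition series.
\end{proof}

For a reduced datum put $\Ht_y=p^{-1}(L_y)$. These groups form a bundle $\Ht\to Y$, which is a covering space of $H$.

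\begin{theorem}\label{structure}
Let $\Xb$ be reduced, let $S$ be the simply connected group with Lie algebra $\sg$, and fix a surjection $\ZZ^b\to D$. There is a $\Cc_0(Y)$-algebra $\Bc$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item The representations of its fibre $\Bc_y$ are the covariant representations $(M,\pi)$ of $(\Cc_0(E),\Ht_y)$ such that
\begin{equation}\label{fibrerel}
\pi(\exp Z)=\ee^{\ie\xi_y(Z)}\quad\text{for all }Z\in\zg_y.
\end{equation}
\item $\Bc$ is Morita equivalent to $\Ac(\Xb)$, and irreducible representations correspond by induction from $\Ht_y$ to $\Lt$.
\item $\Bc$ is a finite extension of a subalgebra $\Bc_1$ which is a $\Cc_0(Y)$-linear quotient of
$$\Kc(L^2(\RR^m))\otimes C^*(S)\otimes\Tc(Y,\Omega).$$
Here $\Tc(Y,\Omega)$ is built on the group $(E^*\times\RR^a)\times\ZZ^b$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.}
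By (R2), each connected component of $H$ meets each fibre in a single component. The components of $H$ therefore form a finite group $F$. Each of them has a continuous section over $Y$, which lifts to a section $s_f$ of $\Ht$ because $Y$ is simply connected. We take $s_1=1$. Let $\Ht^1\subseteq\Ht$ be the preimage of the neutral component. Its fibres are $(\Ht_y)^\circ D$.

Identify $\zg_y$ with $\RR^k$, continuously in $y$, and integrate $j_y$ to a homomorphism $S\to\Lt$. Put $Q=S\times\RR^a\times\ZZ^b$, and define
$$\theta_y(s,t,d)=j_y(s)\exp(c_yt)\,d,\qquad\psi_y(Z,w,q)=\exp(Z)\exp(v_yw)\theta_y(q).$$
The first two factors of $\psi_y$ parametrize the closed normal subgroup $\exp\ug_y$ diffeomorphically. By (R3), $\theta_y$ induces a covering homomorphism from $S\times\RR^a$ onto $(\Ht_y)^\circ/\exp\ug_y$. So $\psi_y$ is a local diffeomorphism onto $\Ht^1_y$.

The maps $\psi_y$ and their derivatives depend continuously on $y$. Hence
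$$\psi\colon Y\times\RR^k\times\RR^{2m}\times Q\to\Ht^1$$
is continuous and locally injective. By (R2) the target is a topological manifold of the same dimension as the source, so $\psi$ is a local homeomorphism by invariance of domain. Normalize the Haar measures of the groups $\Ht_y$ by a continuous volume element on $\hg_y$. They have continuous positive densities in the charts $\psi$, so they form a Haar system on $\Ht$.

\emph{Step 2: proof of {\rm(i)} and {\rm(ii)}.}
The closed set $Y\times E$ meets every orbit of the groupoid $\Lt\ltimes(X\times E)$, and the action map $\Lt\times Y\times E\to X\times E$ is open. By \cite[Ex.~2.7 and Th.~2.8]{MRW87}, $\Cc_0(X\times E)\rtimes\Lt$ is Morita equivalent to the $C^*$-algebra of the restricted groupoid $\Ht\ltimes(Y\times E)$. The latter is a $\Cc_0(Y)$-algebra with fibres $\Cc_0(E)\rtimes\Ht_y$, and over $y$ the equivalence is given by induction. A continuous section $s$ of $\Ht$ defines a unitary multiplier $u(s)$ of this algebra, acting as $\pi(s(y))$ in a representation $(M,\pi)$ over $y$. Let $\Bc$ be the quotient by the relations $u(\exp\sigma)=\ee^{\ie\langle\xi,\sigma\rangle}$, for sections $\sigma$ of $\zg|_Y$. Then (i) holds.

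In the representation induced from $(M,\pi)$, the multiplier $u_\sigma$ acts on functions on $\Lt$ by
$$(u_\sigma h)(g)=\pi\bigl(\exp({\rm Ad}(g^{-1})\sigma(gy))\bigr)h(g).$$
By equivariance of $\xi$, the induced representation satisfies \eqref{rel} if and only if \eqref{fibrerel} holds. This proves (ii).

\emph{Step 3: proof of {\rm(iii)}.}
Let $\Bc_1$ be the closure of the image of $\Cc_c(\Ht^1\times E)$ in $\Bc$. The unitaries $u(s_f)$ exhibit $\Bc$ as a finite extension of $\Bc_1$.

Put $W(w)=u(y\mapsto\exp v_yw)$ and $U(q)=u(y\mapsto\theta_y(q))$. These are strictly continuous families of multipliers of $\Bc_1$. The identities below are checked in each fibre, using (R1), (R3), \eqref{inv} and \eqref{fibrerel}.

The $W(w)$ satisfy the Weyl relations, and they commute with $\Cc_0(Y\times E)$ because $\de\varphi(\ug_y)=0$. The Stone--von Neumann theorem gives a nondegenerate homomorphism
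$$\Cc_0(Y\times E)\otimes\Kc(L^2(\RR^m))\to M(\Bc_1).$$
For $q=(s,t,d)$ and $q'=(s',t',d')$ we have
$$U(q)U(q')=\ee^{\ie\xi_y([c_yt,c_yt'])/2}\,U(qq').$$
The adjoint action on $\ug_y/\zg_y$ defines a Lie algebra homomorphism $\sg\oplus\RR^a\to\mathfrak{sp}(2m,\RR)$. As $S\times\RR^a$ is simply connected, it integrates to a homomorphism into the metaplectic group. We thus get a unitary representation $\mu_y$ of $Q$ on $L^2(\RR^m)$, trivial on $\ZZ^b$ and jointly continuous in $(y,q)$. By the last inclusion in (R3), conjugation by $U(q)$ acts on $\Cc_0(Y\times E)\otimes\Kc(L^2(\RR^m))$ as translation by $\varphi(\theta_y(q))$, tensored with ${\rm Ad}\,\mu_y(q)$.

We obtain a homomorphism into $M(\Bc_1)$ from the corresponding twisted crossed product by $Q$. Its range is the closed span of the integrals
$$\int f(\cdot,w,q)W(w)U(q)\,\de w\,\de q,\qquad f\in\Cc_c(Y\times E\times\RR^{2m}\times Q).$$
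By \eqref{fibrerel}, this span does not change if we insert a factor $u(\exp Z)$, let $f$ depend on $Z\in\RR^k$, and integrate over $Z$ as well. By Step~1, a partition of unity and a change of variables, the resulting integrals are exactly the images of the elements of $\Cc_c(\Ht^1\times E)$. So the range is $\Bc_1$.

Since $\mu_y$ is a representation, an exterior equivalence removes ${\rm Ad}\,\mu_y$ from the action. The group $S$ then acts trivially, because $\varphi\circ j_y=0$, and it does not occur in the cocycle. Finally, write $\Cc_0(E)=C^*(E^*)$, and let $\varphi_y\colon\RR^a\times\RR^b\to E$ be the linear extension of $(t,d)\mapsto\de\varphi(c_yt)+\varphi(d)$. The twisted crossed product becomes the algebra in (iii), with
$$\Omega_y((\alpha,t,d),(\alpha',t',d'))=\xi_y([c_yt,c_yt'])+\alpha(\varphi_y(t',d'))-\alpha'(\varphi_y(t,d)).$$
This family is continuous and semialgebraic.
\end{proof}

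\begin{corollary}\label{quot}
Let $\Bc'$ be a type~I quotient of $\Bc$. Assume that $Y'=\{y\mid\Bc'_y\ne0\}$ is closed and is a topological sum of semialgebraic sets. Then $\Bc'$ is tame.
\end{corollary}

\begin{proof}
Let $\Bc'_1$ be the image of $\Bc_1$. It is of type~I, being a subalgebra of $\Bc'$. Since $\Bc'$ is a finite extension of $\Bc'_1$, the two algebras have nonzero fibres at the same points. So $\Bc'_1$ is a quotient of $\Kc(L^2(\RR^m))\otimes C^*(S)\otimes\Tc_{Y'}$.

For $y\in Y'$, take an irreducible representation of the fibre of $\Bc_1'$ at $y$. As $C^*(S)$ is of type~I, it has the form ${\rm id}\otimes\pi\otimes\rho$, and its image contains a copy of $\rho(\Tc_y)$. By (T2), $\Tc_y$ is of type~I. The bounds in Proposition~\ref{abelian} are uniform over the semialgebraic summands of $Y'$, so $\Tc_{Y'}$ is tame. By Theorem~\ref{semisimple} the algebra $\Bc'_1$ is tame, and by Lemma~\ref{finite} so is $\Bc'$.
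\end{proof}

\section{Main results}\label{results}

\begin{theorem}\label{main}
For a Lie group $G$ with finitely many connected components, the following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $G$ is of type~I.
\item $C^*(G)$ has a finite composition series whose subquotients have continuous trace and finite-dimensional spectra.
\item $C^*(G)\otimes\Kc$ is solvable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{solv}
For $G$ as above, $C^*(G)$ is solvable if and only if $G$ is of type~I and $\gg$ has no compact simple quotient.
\end{corollary}

\begin{theorem}\label{actions}
Let a semialgebraic group $L\subseteq{\rm GL}(n,\RR)$ act continuously and semialgebraically on a locally closed semialgebraic set $X$. Then $\Cc_0(X)\rtimes L$ is tame, hence stably solvable. In particular, this holds for the $C^*$-algebra of every real linear algebraic group.
\end{theorem}

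\begin{remark}
Completely solvable groups are of type~I, so Corollary~\ref{solv} contains the solvability theorems of \cite{BBL17} and \cite{BB25}. Unlike those papers, our argument does not give explicit layers. For a connected semisimple group, Theorem~\ref{semisimple} and the proof of Proposition~\ref{tamesolv} bound the length of $C^*(G)\otimes\Kc$ by $(r+z+1)^3$. For general groups we do not obtain a bound in terms of $\dim G$ alone.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{tamesolv} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is clear. Assume (i). The algebra $C^*(G)$ is a finite extension of its subalgebra $C^*(G^\circ)$, which is again of type~I. By Lemma~\ref{finite}, we may assume that $G$ is connected.

\emph{Step 1: the algebraic hull.}
By Ado's theorem, we may assume that $\gg\subseteq\mathfrak{gl}(n,\RR)$ and that the centre $\zg_0$ of $\gg$ consists of nilpotent matrices. Let $\lf$ be the smallest algebraic Lie algebra containing $\gg$. By Chevalley's theorem, $[\lf,\lf]=[\gg,\gg]$. The connected matrix group $L$ with Lie algebra $\lf$ is semialgebraic. Let $p\colon\Lt\to L$ be its universal covering, and let $C$ be the centre of $\Lt$.

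The analytic subgroup $G_1\subseteq\Lt$ of the ideal $\gg$ is closed and simply connected, and $E=\Lt/G_1$ is a vector group. With the quotient map $\varphi\colon\Lt\to E$, Hypothesis~\ref{hyp} holds. We have $G=G_1/N$ for a discrete central subgroup $N$ of $G_1$. A matrix that commutes with $\gg$ commutes with $\lf$, so the centre of $G_1$ lies in $C$.

By the imprimitivity theorem \cite{Gr78}, $C^*(G_1)$ is Morita equivalent to $\Cc_0(E)\rtimes\Lt$. Under this equivalence, $C^*(G)$ corresponds to the largest quotient in which $N$ acts trivially. Now $\Cc_0(E)\rtimes\Lt$ is the algebra of the datum with one point and $\zg=0$. Apply Lemma~\ref{fourier} with $\ag=\zg_0$, and then Proposition~\ref{reduction}. In each of the resulting reduced data we have $\zg_0\subseteq\zg_x$. Also $C$ acts trivially on $X$, since Lemma~\ref{fourier} involves only the adjoint action.

Induction preserves the character by which $N$ acts. Hence, by Theorem~\ref{structure}, $C^*(G)$ has a finite composition series whose subquotients are Morita equivalent to algebras $\Bc^N$, where $\Bc^N$ is the largest quotient of $\Bc$ in which $N$ acts trivially. These algebras are of type~I. It remains to verify the other hypothesis of Corollary~\ref{quot}.

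\emph{Step 2: the support of $\Bc^N$.}
Let $\Sigma$ be the group of all $\eta\in\zg_0^*$ such that $\eta(Z)\in2\pi\ZZ$ whenever $Z\in\zg_0$ and $\exp Z\in N$. We claim that
\begin{equation}\label{support}
\Bc^N_y\ne0\iff\xi_y|_{\zg_0}\in\Sigma.
\end{equation}
The forward implication follows from \eqref{fibrerel}.

Conversely, let $\xi_y|_{\zg_0}\in\Sigma$. The group $\exp\zg_0$ is the identity component of the centre of $G_1$. So $N\exp\zg_0$ is closed in $C$, and it has a continuous character that is trivial on $N$ and equals $\ee^{\ie\xi_y}$ on $\exp\zg_0$. Extend this character to $C$.

If $Z\in\zg_y$ and $\exp Z\in C$, then $Z$ is central in $\lf$, because it is a nilpotent matrix. It also lies in $\Ker\de\varphi=\gg$. Thus $C\cap\exp\zg_y=\exp\zg_0$. The group $C\exp\zg_y$ is closed, since it is the preimage of a semialgebraic subgroup of $L$. By the open mapping theorem, the character of $C$ and the character $\ee^{\ie\xi_y}$ of $\exp\zg_y$ combine to a continuous character of $C\exp\zg_y$. This character is $\Ht_y$-invariant. Induce it to $\Ht_y$, tensor with the translation representation on $L^2(E)$, and let $\Cc_0(E)$ act by multiplication. The result is a covariant representation that satisfies \eqref{fibrerel} and is trivial on $N$. This proves \eqref{support}.

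The closed subgroup $\Sigma$ is a topological sum of affine subspaces, and $y\mapsto\xi_y|_{\zg_0}$ is continuous and semialgebraic. So Corollary~\ref{quot} applies, and each $\Bc^N$ is tame. Hence $C^*(G)$ is tame, which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{solv}]
A solvable $C^*$-algebra is of type~I, and its irreducible representations have only finitely many different dimensions. By Theorem~\ref{main} and Proposition~\ref{tamesolv}, it suffices to show that the finite-dimensional irreducible unitary representations of $G$ have bounded dimension exactly when $\gg$ has no compact simple quotient.

If there is such a quotient, then $G^\circ$ maps onto its adjoint group. So $G^\circ$ has irreducible representations of arbitrarily large finite dimension, and inducing them shows that $G$ does too. If there is none, let $\pi$ be a finite-dimensional irreducible unitary representation of $G$. The compact Lie algebra $\de\pi(\gg)$ must be abelian. Hence $\pi|_{G^\circ}$ is a sum of characters, and $\dim\pi\le[G:G^\circ]$.
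\end{proof}

\begin{proof}[Proof of Theorem~\ref{actions}]
Take $\Lt=L$, $E=0$ and $\zg=0$, so that $\Ac(\Xb)=\Cc_0(X)\rtimes L$. Apply Proposition~\ref{reduction}, and then Theorem~\ref{structure} with $b=0$. A linear map has closed range, so every $\Tc_y$ is of type~I by (T1). The assertion follows from Proposition~\ref{abelian}, Theorem~\ref{semisimple}, Lemma~\ref{finite} and Proposition~\ref{tamesolv}.
\end{proof}

\end{document}
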